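\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{Moser's lattice point problem without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moser's problem is to move a region of large area $x$ so that the number of lattice points it covers exceeds $x$ by an amount tending to infinity with $x$. Beck solved it for convex regions. We dispense with convexity in two settings. In the plane, we obtain a positive answer for the dilates of every bounded set of positive area and finite perimeter. In dimension $d\ge6$, we obtain a gain of $c\log x$ for every measurable set of volume $x$ whose diameter is at most a certain power of $x$, with no regularity assumption. Both results follow from lower bounds for the mean absolute error over all rigid motions. The planar proof rests on an estimate for pairs of lattice points close to Lipschitz graphs. For plane sets whose shape varies with $x$, the problem is not settled here.
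\end{abstract}

\maketitle

\section{Introduction}

Beck proved in \cite{Beck} that every convex plane region of area $x$ has a congruent copy containing at least $x+f(x)$ points of $\Z^2$, where $f(x)\to\infty$. This solved a problem posed by L.~Moser in 1959 \cite{Moser}. The problem makes sense for any measurable set in any dimension, and we know of no solution in that generality. Even to show that the number of points covered must depend on the position of the set is a difficult matter. This is the measurable form of Steinhaus's tiling problem, which Kolountzakis and Wolff \cite{KW} solved in dimension at least three.

We will solve Moser's problem for two large classes of sets that need be neither convex nor connected. Let $G$ be the group of orientation preserving isometries of $\R^d$, and let $\E$ denote integration against the $G$-invariant probability measure on $G/\Z^d$. For an integrable function $f$ and a set $E$ of finite measure $|E|$, put
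\[
 N_f(g)\coloneqq\sum_{m\in\Z^d}f(gm),\qquad N_E\coloneqq N_{\one_E},\qquad D_E\coloneqq N_E-|E|.
\]
Thus $N_E(g)$ counts the lattice points in $g^{-1}E$. Since $\E D_E=0$, some congruent copy of $E$ contains at least $|E|+\frac12\E|D_E|$ lattice points, and another contains at most $|E|-\frac12\E|D_E|$. It is therefore enough to show that $\E|D_E|$ is large.

\begin{theorem}\label{thm:plane}
Let $E\subset\R^2$ be a bounded measurable set of positive area and finite perimeter. Then
\[
 \lim_{\lambda\to\infty}\E|D_{\lambda E}|=\infty .
\]
\end{theorem}

Perimeter is meant in the sense of De Giorgi, so the theorem covers every region bounded by finitely many rectifiable curves. In high dimensions we need no regularity, and the bound is uniform.

\begin{theorem}\label{thm:high}
Fix $d\ge6$ and
\[
 \frac1d<\beta<\frac{(d-1)(d-2)}{2d(d+1)}.
\]
There are positive constants $c$ and $x_0$ such that every measurable set $E\subset\R^d$ of volume $x\ge x_0$ and diameter at most $x^\beta$ satisfies
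\[
 \E|D_E|\ge c\log x.
\]
\end{theorem}

In particular, Theorem~\ref{thm:high} applies to the large dilates of any bounded set of positive measure.

The study of $D_E$ as a random variable goes back to Kendall \cite{Kendall}. Lower bounds for its mean that hold for all large dilations were found by Brandolini, Colzani, and Travaglini \cite{BCT} for simplices and by Parnovski and Sobolev \cite{PS} for balls. These proofs use precise information on $\widehat{\one_E}$. It is also shown in \cite{BCT} that $\E|D_{\lambda E}|=O((\log\lambda)^d)$ for polyhedra, so no power of $x$ can replace $\log x$ in Theorem~\ref{thm:high}. For rough sets, the theory of irregularities of distribution gives mean square lower bounds after an additional average over dilations; see \cite{BCT2}. Moser's problem permits no such average, and a mean square bound says nothing about the sign of the error.

Both of our proofs collect contributions to $\E|D_E|$ from many different ranges of values of $|D_E|$. We compare $E$ with its images under very small motions, and the size of the motion selects the range. In Section~\ref{sec:high} this is done through second and third moments. In the plane we have no control of third moments. We use instead that a piece of the boundary responds to a small motion in a way determined by its normal line. This lets us isolate, in Section~\ref{sec:plane}, any number of nearly orthogonal parts of $D_{\lambda E}$. Each part is large because lattice points near the boundary seldom come in pairs. That fact is stated in the next section and proved in Section~\ref{sec:layers}. Section~\ref{sec:general} explains what our arguments leave open.

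The letters $c$ and $C$ stand for positive constants, not always the same. In Sections~\ref{sec:pairs} and~\ref{sec:high} they may depend on $d$ and $\beta$. We write $e(t)=\exp(2\pi it)$ and $\widehat f(\xi)=\int f(y)e(-y\cdot\xi)\dd y$, and $r_d(n)$ is the number of $m$ in $\Z^d$ with $|m|^2=n$.

\section{Two estimates for pairs of lattice points}\label{sec:pairs}

Let $\mathrm d\rho$ be normalized Haar measure on $SO(d)$. For bounded functions with bounded support, unfolding the integral over translations gives
\begin{equation}\label{eq:moments}
 \E(N_{f_0}\cdots N_{f_k})=\sum_{m_1,\ldots,m_k\in\Z^d}\iint f_0(y)f_1(y+\rho m_1)\cdots f_k(y+\rho m_k)\dd y\dd\rho .
\end{equation}
For bounded sets $F_1$ and $F_2$, the mean number of pairs $m\ne m'$ with $gm\in F_1$ and $gm'\in F_2$ is therefore
\[
 \Pi(F_1,F_2)\coloneqq\sum_{m\ne0}\int|F_1\cap(F_2-\rho m)|\dd\rho .
\]
Let $\Theta$ be the density of the image of Lebesgue measure on $F_1\times F_2$ under $(y,z)\mapsto|y-z|^2$, and let $\omega_d$ be the area of the unit sphere. In polar coordinates we see that $\Theta(t)$ is $\frac12\omega_dt^{d/2-1}$ times the mean of the continuous function $|F_1\cap(F_2-v)|$ over $|v|^2=t$. Hence
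\begin{equation}\label{eq:Theta}
 \Pi(F_1,F_2)=\frac2{\omega_d}\sum_{n\ge1}\frac{r_d(n)}{n^{d/2-1}}\,\Theta(n).
\end{equation}
In high dimensions this sum is controlled by Poisson summation in the squared radius, a device also used in \cite{KW}.

\begin{lemma}\label{lem:pairs-high}
If $d\ge5$, then $\Pi(F,F)\le C(|F|^2+|F|^{2-2/d})$ for every bounded measurable set $F$.
\end{lemma}

\begin{proof}
For $d\ge5$ we have $r_d(n)\le Cn^{d/2-1}$; see \cite[Chapter 12]{Grosswald}. Convolution with $e(\tau|y|^2)$ has norm $|2\tau|^{-d/2}$ on $L^2(\R^d)$, so
\[
 |\widehat\Theta(\tau)|=\Big|\iint_{F\times F}e(-\tau|y-z|^2)\dd y\dd z\Big|\le\min\big(|F|^2,\,|F|\,|\tau|^{-d/2}\big).
\]
The function $\Theta$ is continuous on $\R$ and compactly supported. By Poisson summation,
\[
 \sum_n\Theta(n)=\sum_{j\in\Z}\widehat\Theta(j)\le|F|^2+2\int_0^\infty\min\big(|F|^2,|F|\tau^{-d/2}\big)\dd\tau\le|F|^2+C|F|^{2-2/d}.
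\]
The lemma now follows from \eqref{eq:Theta}.
\end{proof}

We will see in Section~\ref{sec:general} that no bound of this kind holds in the plane. There is, however, a substitute for the sets that we need. Let $\kappa>0$ be the small absolute constant fixed in Lemma~\ref{lem:bilinear} below. A \emph{piece} is a plane set of the form
\[
 K=\{(s,\varphi(s)):s\in A\}
\]
in some orthonormal coordinate system, where $A\subset\R$ is compact and $\varphi\colon\R\to\R$ has Lipschitz constant at most $\kappa$. The second basis vector $\mathbf n$ is called the \emph{axis} of $K$. For $T>0$ we define the \emph{layer}
\[
 \cL_\lambda(K,T)\coloneqq\{\lambda z+\lambda^{-1}t\mathbf n: z\in K,\ |t|\le T\}.
\]
Its area is $2T|A|$, whatever the value of $\lambda$.

\begin{theorem}\label{thm:layers}
There is an absolute constant $C_0$ with the following property. Let $K_1$ and $K_2$ be pieces with a common axis that are either equal or disjoint. Fix $T>0$ and put $\cL_i=\cL_\lambda(K_i,T)$. Then
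\[
 \limsup_{\lambda\to\infty}\Pi(\cL_1,\cL_2)\le C_0|\cL_1|\,|\cL_2|.
\]
\end{theorem}

Layers of this thickness around a smooth oval were studied by Cheng, Lebowitz, and Major \cite{CLM}. Here no curvature is available, and it will be essential that $C_0$ does not depend on the pieces.

\section{Measurable sets in high dimensions}\label{sec:high}

Let $E$ be as in Theorem~\ref{thm:high}, and put $L=x^\beta$. We fix $\varepsilon>0$ so small that
\begin{equation}\label{eq:eps}
 \varepsilon(d-1)+2\beta(d+1)<\frac{(d-1)(d-2)}d ,
\end{equation}
and we consider a parameter $M$ with $1\le M\le x^\varepsilon$. We assume throughout that $x$ is large.

Since $\int|E\cap(E+v)|\dd v=x^2$, the centered ball of volume $2x$ contains a vector $v$ with $|E\triangle(E+v)|\ge x$. The triangle inequality gives $|E\triangle(E+v/j)|\ge M$ for $j=\lfloor x/M\rfloor$. By continuity, there is a vector $u$ such that
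\[
 |E\triangle(E+u)|=M,\qquad |u|\le CMx^{1/d-1}.
\]
In view of \eqref{eq:eps},
\begin{equation}\label{eq:small}
 M|u|^{d-2}L^{2d+2}\le1 .
\end{equation}
We will work with the difference of order $d$ and its support,
\[
 h(y)\coloneqq\sum_{i=0}^d(-1)^{d-i}\binom di\one_E(y+iu),\qquad F\coloneqq\{h\ne0\}.
\]
Clearly $\one_F\le|h|\le2^d\one_F$, and $F$ has diameter at most $2L$. Moreover,
\begin{equation}\label{eq:F}
 \frac M{d+1}\le|F|\le dM.
\end{equation}
The upper bound holds because $h$ is a combination of $d$ translates of the first difference. For the lower bound, suppose that $h(y+iu)=0$ for $0\le i\le d$. Then $i\mapsto\one_E(y+iu)$ agrees on $\{0,\ldots,2d\}$ with a polynomial of degree less than $d$. This polynomial takes one of its values more than $d$ times and is therefore constant. In particular $\one_E(y+u)=\one_E(y)$, which proves \eqref{eq:F}. Finally, $\widehat h(\xi)=(e(u\cdot\xi)-1)^d\,\widehat{\one_E}(\xi)$, and so Plancherel's theorem for the first difference yields
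\begin{equation}\label{eq:negative}
 \int|\widehat h(\xi)|^2|\xi|^{-s}\dd\xi\le CM|u|^s,\qquad 0\le s\le2d-2.
\end{equation}

\begin{lemma}\label{lem:moments}
We have $\E N_h^2\ge cM$ and $\E|N_h|^3\le CM^2$.
\end{lemma}

\begin{proof}
The Fourier transform of the normalized measure on the unit sphere of $\R^d$ is $O(|\xi|^{-(d-1)/2})$. By \eqref{eq:moments} and \eqref{eq:negative},
\[
 \Big|\E N_h^2-\int h^2\Big|\le CM\sum_{0<|m|\le2L}\Big(\frac{|u|}{|m|}\Big)^{(d-1)/2}\le CM|u|^{(d-1)/2}L^{(d+1)/2}.
\]
This is $o(M)$ by \eqref{eq:small}, so the first bound follows from \eqref{eq:F}.

For the second bound we use $|N_h|\le2^dN_F$ and
\[
 \E(N_FN_h^2)=\sum_{|m|,|m'|\le2L}\Lambda(m,m'),\qquad
 \Lambda(m,m')\coloneqq\iint\one_F(y)h(y+\rho m)h(y+\rho m')\dd y\dd\rho .
\]
Write $\pi_m=\int|F\cap(F-\rho m)|\dd\rho$. The term $m=m'=0$ is $O(M)$. Every other linearly dependent pair has the form $(av,bv)$ with coprime integers $a,b$ and $v\in\Z^d\setminus\{0\}$. If $q=\max(|a|,|b|)$, then $|\Lambda(av,bv)|\le4^d\pi_{qv}$. By Lemma~\ref{lem:pairs-high},
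\begin{equation}\label{eq:q}
 \sum_{v\ne0}\pi_{qv}=q^d\,\Pi(F/q,F/q)\le CM^2q^{2-d}.
\end{equation}
At most $8q$ pairs $(a,b)$ belong to a given $q$, so the dependent pairs contribute $O(M^2)$.

Now let $m$ and $m'$ be independent, and let $\delta$ be the distance from $m'$ to the line $\R m$. By averaging over the rotations that fix $m$, we may replace $h(y+\rho m')$ in $\Lambda(m,m')$ by its mean $h_\rho(y)$ over a sphere of dimension $d-2$ and radius $\delta$, lying in a hyperplane orthogonal to $\rho m$. If $\theta$ is the angle between $\xi$ and $\rho m$, then
\[
 |\widehat{h_\rho}(\xi)|^2\le C|\widehat h(\xi)|^2(\delta|\xi|\sin\theta)^{-(d-2)}.
\]
The distribution of $\theta$ has density proportional to $(\sin\theta)^{d-2}$. Hence \eqref{eq:negative} gives $\iint h_\rho^2\dd y\dd\rho\le CM(|u|/\delta)^{d-2}$, and the Cauchy--Schwarz inequality shows that
\[
 |\Lambda(m,m')|\le C\pi_m^{1/2}M^{1/2}(|u|/\delta)^{(d-2)/2}.
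\]
We always have $\delta=|m\wedge m'|/|m|\ge1/(2L)$. For fixed $m$ and $B\ge1$, at most $CLB^{d-1}$ of the vectors $m'$ have $\delta\le B$. Thus $\sum_{m'}\delta^{-(d-2)/2}\le CL^{d/2+1}$. Also, by \eqref{eq:q} with $q=1$,
\[
 \sum_{0<|m|\le2L}\pi_m^{1/2}\le CL^{d/2}M.
\]
The independent pairs therefore contribute at most $CM^{3/2}|u|^{(d-2)/2}L^{d+1}$, which is $O(M)$ by \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
For every $B>0$ we have $N_h^2\le\min(|N_h|,BM)^2+|N_h|^3/(BM)$. Taking for $B$ a large constant, we infer from Lemma~\ref{lem:moments} that
\[
 \E\min(|N_h|,BM)^2\ge cM.
\]
The coefficients in the definition of $h$ sum to zero, so $N_h$ is the same combination of $d+1$ translates of $D_E$. Each translate has the distribution of $D_E$. As $t\mapsto\min(|t|,BM)$ is subadditive, it follows that
\[
 \E\min(|D_E|,BM)^2\ge cM,\qquad1\le M\le x^\varepsilon .
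\]
We divide by $M$ and sum over the values $M=2^j$ in this range. Since
\[
 \sum_{j\in\Z}2^{-j}\min(t,B2^j)^2\le4Bt,\qquad t\ge0,
\]
the result is $\E|D_E|\ge c\log x$.
\end{proof}

\section{Small motions of a plane set}\label{sec:plane}

In this section we deduce Theorem~\ref{thm:plane} from Theorem~\ref{thm:layers}. We may assume that $E$ lies in the unit disc, and we abbreviate $D=D_{\lambda E}$.

Let $\mu$ be length measure on the reduced boundary $\partial^*E$, and let $\nu$ be the outer unit normal. Then $0<\mu(\R^2)<\infty$. We need three facts from De Giorgi's theory; see \cite[Chapter 15]{Maggi}. First, the Gauss--Green formula holds with $\nu\dd\mu$. Second, for every $z$ in $\partial^*E$,
\begin{equation}\label{eq:blowup}
 \one_E(z+\epsilon v)\to\one_{\{\nu(z)\cdot v<0\}}\quad\text{in }L^1_{\mathrm{loc}}(\mathrm dv)\text{ as }\epsilon\to0^+.
\end{equation}
Third, apart from a $\mu$-null set, $\partial^*E$ is a countable union of compact subsets of $C^1$ curves to which $\nu$ is normal.

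Suppose that $Z\subset\partial^*E$ is a Borel set on which $\pm\nu$ makes an angle less than $\kappa/2$ with a fixed unit vector $\mathbf n$. By the third fact, $Z$ contains finitely many disjoint pieces with axis $\mathbf n$ that leave out a set of arbitrarily small measure. The same holds for $\partial^*E$ itself if several axes are allowed. On these pieces $|\nu\cdot\mathbf n|\ge\frac12$, and the area element of their layers is $|\nu\cdot\mathbf n|\dd t\dd\mu(z)$.

For $a=(a_1,a_2,a_3)$ in $\R^3$, let $\gamma_a\in G$ be the time one map of the vector field
\[
 X_a(y)=\lambda^{-1}(a_1,a_2)+\lambda^{-2}a_3y^\perp,\qquad y^\perp=(-y_2,y_1).
\]
The normal component of $X_a$ at a boundary point $\lambda z$ is $\lambda^{-1}\ell(z)\cdot a$, where
\[
 \ell(z)\coloneqq\big(\nu_1(z),\nu_2(z),\nu(z)\cdot z^\perp\big),\qquad|\ell(z)|\le2 .
\]
We denote by $\Delta_a$ the set of $y$ for which $\one_{\lambda E}(\gamma_ay)\ne\one_{\lambda E}(y)$.

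\begin{lemma}\label{lem:motion}
Fix $a$ in $\R^3$.
\begin{enumerate}
\item[(i)] We have $\E|D(\gamma_ag)-D(g)|\le|\Delta_a|\le2|a|\,\mu(\R^2)$.
\item[(ii)] If $K\subset\partial^*E$ is a finite union of pieces $K_i$ and $T>4|a|$, then
\[
 \limsup_{\lambda\to\infty}\Big|\Delta_a\setminus\bigcup_i\cL_\lambda(K_i,T)\Big|\le2|a|\,\mu(\R^2\setminus K).
\]
\item[(iii)] With the supremum taken over all events $\mathcal A$ of probability at most $\epsilon$,
\[
 \lim_{\epsilon\to0}\ \limsup_{\lambda\to\infty}\ \sup_{\mathcal A}\E(N_{\Delta_a}\one_{\mathcal A})=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The field $X_a$ is divergence free. For a test function $\phi$, differentiation along the flow and the Gauss--Green formula give
\[
 \int(\one_{\lambda E}\circ\gamma_a-\one_{\lambda E})\phi\dd y=-\int_0^1\!\!\int\phi(\gamma_{-sa}(\lambda z))\,\ell(z)\cdot a\dd\mu(z)\dd s .
\]
This proves (i). The point $\gamma_{-sa}(\lambda z)$ is within $2|a|/\lambda$ of $\lambda z$. Hence the part of $\Delta_a$ at distance more than $2|a|/\lambda$ from $\lambda K$ has area at most $2|a|\mu(\R^2\setminus K)$. If $K_i$ is a graph over $A_i$, then the points within $2|a|/\lambda$ of $\lambda K_i$ lie in the layer with parameter $T$ over the closed $T\lambda^{-2}$-neighborhood of $A_i$. The measure of this neighborhood tends to $|A_i|$ by compactness, and (ii) follows.

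For (iii), we choose $K$ so that the bound in (ii) is as small as we please. For each of the finitely many layers $\cL$, the moment $\E N_\cL^2=|\cL|+\Pi(\cL,\cL)$ stays bounded by Theorem~\ref{thm:layers}. Thus $\E(N_\cL\one_{\mathcal A})=O(\sqrt\epsilon)$.
\end{proof}

To a real Schwartz function $k$ on $\R^3$ with integral zero we attach the operator
\[
 P_kY(g)\coloneqq\int k(a)Y(\gamma_ag)\dd a,
\]
whose norm on $L^1(G/\Z^2)$ is at most $\norm k_1$. Then
\[
 P_kD=N_h,\qquad\text{where}\quad h(y)\coloneqq\int k(a)\one_{\lambda E}(\gamma_ay)\dd a .
\]
Note that $|h|\le\norm k_1$. The limiting shape of $h$ across the boundary is
\[
 H(z,t)\coloneqq\int_{\{a:\ t+\ell(z)\cdot a<0\}}k(a)\dd a .
\]

\begin{lemma}\label{lem:profile}
If $K\subset\partial^*E$ is a piece with axis $\mathbf n$ and $T>0$, then
\begin{equation}\label{eq:on-layer}
 \lim_{\lambda\to\infty}\int_{\cL_\lambda(K,T)}|h|=\int_K\int_{|t|\le T|\nu\cdot\mathbf n|}|H(z,t)|\dd t\dd\mu(z).
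\end{equation}
Furthermore,
\begin{equation}\label{eq:total}
 \limsup_{\lambda\to\infty}\int_{\R^2}|h|\le\iint|H(z,t)|\dd t\dd\mu(z).
\end{equation}
\end{lemma}

\begin{proof}
For fixed $z$ and $v$ we have
\[
 \gamma_a(\lambda z+\lambda^{-1}v)=\lambda z+\lambda^{-1}\big(v+(a_1,a_2)+a_3z^\perp+o(1)\big),
\]
locally uniformly in $a$, and the left side is affine in $(a_1,a_2)$. Integrating first in these two variables and using \eqref{eq:blowup} with $\epsilon=\lambda^{-2}$, we find that $h(\lambda z+\lambda^{-1}v)\to H(z,\nu(z)\cdot v)$ for every $z$ in $\partial^*E$. Bounded convergence gives \eqref{eq:on-layer}.

Next let $K\subset\partial^*E$ be a finite disjoint union of pieces. Since $\int k=0$, we have $|h|\le\int|k(a)|\one_{\Delta_a}\dd a$. By Lemma~\ref{lem:motion}, the upper limit of the integral of $|h|$ outside the layers is at most
\[
 2\mu(\R^2\setminus K)\int|a||k(a)|\dd a+2\mu(\R^2)\int_{|a|\ge T/4}|a||k(a)|\dd a .
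\]
This can be made arbitrarily small, so \eqref{eq:total} follows from \eqref{eq:on-layer}.
\end{proof}

We now choose kernels that respond to different parts of the boundary.

\begin{lemma}\label{lem:kernels}
There are absolute constants $c_1,C_1>0$ such that, for every $n$, one can find real Schwartz functions $k_1,\ldots,k_n$ on $\R^3$, independent of $\lambda$, with
\[
 \int k_j=0,\qquad\norm{k_j}_1=C_1,\qquad\sum_{j=1}^n|\widehat{k_j}|^2\le1,\qquad\liminf_{\lambda\to\infty}\E|P_{k_j}D|\ge c_1 .
\]
\end{lemma}

\begin{proof}
After a rotation, we may assume that $|\nu_1|\le|\nu_2|$ on a set of positive measure. For $\xi$ in $\R^3$ with $\xi_2\ne0$, write $[\xi]=(\xi_1/\xi_2,\xi_3/\xi_2)$. Let $\mathfrak m$ be the image under $z\mapsto[\ell(z)]$ of the restriction of $\mu$ to $\{\nu_2\ne0\}$. The point $[\ell(z)]$ determines the normal line at $z$, and a $C^1$ curve meets a given line at a right angle only at isolated points. Hence $\mathfrak m$ has no atoms.

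For $\mathfrak m$-almost every $p$, there are arbitrarily small radii $R$ with
\begin{equation}\label{eq:doubling}
 0<\mathfrak m(B(p,2R))\le8\,\mathfrak m(B(p,R)).
\end{equation}
Indeed, at every other point $\mathfrak m(B(p,R))=O(R^3)$, and such points form an $\mathfrak m$-null subset of the plane. We may thus choose $n$ disjoint discs $B(p,2R)$ that satisfy \eqref{eq:doubling} and $|p_1|\le1$. We take them so small that, on
\[
 Z\coloneqq\{z\in\partial^*E:[\ell(z)]\in B(p,2R)\},
\]
we have $|\nu_2|\ge\frac12$ and $\pm\nu$ is within an angle $\kappa/2$ of a fixed vector $\mathbf n$. Each disc will give one kernel.

Fix a smooth function $\chi$ supported in $B(0,2)$ and equal to $1$ on $B(0,1)$, and a nonzero even function $\vartheta$ in $C_c^\infty(\R\setminus\{0\})$, both with values in $[0,1]$. With a small absolute constant $\delta$, we set
\[
 T\coloneqq\frac\delta{\mu(Z)},\qquad\widehat k(\xi)\coloneqq\vartheta(T\xi_2)\,\chi\Big(\frac{[\xi]-p}R\Big).
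\]
The $n$ functions $\widehat k$ are even, vanish at the origin, and have disjoint supports. They all arise from $\vartheta(\xi_2)\chi([\xi])$ by linear changes of variable, so $\norm k_1$ is an absolute constant $C_1$. Only the lower bound remains to be proved.

The image of $k(a)\dd a$ under $a\mapsto\ell(z)\cdot a$ has Fourier transform $\tau\mapsto\widehat k(\tau\ell(z))$. Therefore $H(z,t)=0$ for $z$ outside $Z$, while for $z$ in $Z$
\[
 H(z,t)=\chi\Big(\frac{[\ell(z)]-p}R\Big)V\Big(\frac t{T|\nu_2(z)|}\Big),\qquad V(t)\coloneqq\int_{-\infty}^{-t}\widehat\vartheta(s)\dd s .
\]
Here $V$ is a fixed nonzero Schwartz function. By \eqref{eq:doubling},
\[
 \mathcal I\coloneqq\iint|H|\dd t\dd\mu\ge\tfrac1{16}\norm V_1\delta .
\]
Let $B$ be an absolute constant such that $[-B/2,B/2]$ carries nine tenths of $\norm V_1$. Choose finitely many disjoint pieces $K_i\subset Z$ with axis $\mathbf n$, and let $F$ be the union of the layers $\cL_\lambda(K_i,BT)$. These layers are disjoint for large $\lambda$, and their areas add up to at most $2B\delta$. If the pieces leave out little enough of $Z$, then Lemma~\ref{lem:profile} and Theorem~\ref{thm:layers} give
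\[
 \lim\int_F|h|\ge\tfrac45\mathcal I,\qquad\limsup\int_{\R^2\setminus F}|h|\le\tfrac15\mathcal I,\qquad\limsup\Pi(F,F)\le C_0(2B\delta)^2 .
\]
Any $q$ numbers of modulus at most $C_1$ satisfy $|\sum b_i|\ge\sum|b_i|-C_1q(q-1)$. We apply this to the values of $h$ at the points of $g\Z^2$ in $F$ and take the mean. This yields
\[
 \E|N_h|\ge\int_F|h|-C_1\Pi(F,F)-\int_{\R^2\setminus F}|h| .
\]
The lower limit of the right side is at least $\frac3{80}\norm V_1\delta-4C_0C_1B^2\delta^2$, which is positive for small $\delta$.
\end{proof}

For $A>0$, let $D^A\coloneqq\max(-A,\min(A,D))$. The next lemma shows that neither the bounded part of $D$ nor its extreme values can account for Lemma~\ref{lem:kernels}.

\begin{lemma}\label{lem:truncation}
Let $k_1,\ldots,k_n$ be as in Lemma~\ref{lem:kernels}, and let $\lambda\to\infty$ along a sequence on which $\E|D|$ is bounded. Then
\begin{equation}\label{eq:low}
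 \limsup_\lambda\sum_{j=1}^n\E|P_{k_j}D^A|^2\le A^2,\qquad A>0,
\end{equation}
and
\begin{equation}\label{eq:tall}
 \lim_{A'\to\infty}\limsup_\lambda\E|P_{k_j}(D-D^{A'})|=0,\qquad1\le j\le n.
\end{equation}
\end{lemma}

\begin{proof}
Put $\phi_\lambda(a)=\E\big(D^A(\gamma_ag)D^A(g)\big)$. For fixed $a$ and $b$, the motions $\gamma_a\gamma_{-b}$ and $\gamma_{a-b}$ differ by a translation of length $O(\lambda^{-3})$. Lemma~\ref{lem:motion}(i) therefore implies
\[
 \E\big(D^A(\gamma_ag)D^A(\gamma_bg)\big)=\phi_\lambda(a-b)+o(1),\qquad|\phi_\lambda(a)-\phi_\lambda(b)|\le2A|a-b|\mu(\R^2)+o(1).
\]
Every subsequence thus has a further subsequence along which $\phi_\lambda$ converges pointwise to a continuous positive definite function. By Bochner's theorem, the limit is the Fourier transform of a positive measure $\sigma$ of mass at most $A^2$. Dominated convergence gives $\E|P_{k_j}D^A|^2\to\int|\widehat{k_j}|^2\dd\sigma$, and summing over $j$ proves \eqref{eq:low}.

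The function $Y=D-D^{A'}$ is a $1$-Lipschitz function of $D$ and vanishes where $|D|\le A'$. Hence
\[
 |Y(\gamma_ag)-Y(g)|\le N_{\Delta_a}(g)\one_{\mathcal A}(g),
\]
where $\mathcal A$ is the event that $|D(g)|$ or $|D(\gamma_ag)|$ exceeds $A'$. Its probability is $O(1/A')$. Since $P_{k_j}Y(g)=\int k_j(a)\big(Y(\gamma_ag)-Y(g)\big)\dd a$, we obtain \eqref{eq:tall} from parts (i) and (iii) of Lemma~\ref{lem:motion} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Suppose that $\E|D|$ is bounded along a sequence $\lambda\to\infty$. Given $A>0$, we take $n\ge(4A/c_1)^2$ and the kernels of Lemma~\ref{lem:kernels}. We then choose $A'>A$ so that the upper limits in \eqref{eq:tall} are at most $c_1/4$. Now write
\[
 D=D^A+(D^{A'}-D^A)+(D-D^{A'}),
\]
apply $P_{k_j}$, and average the $L^1$ norms over $j$. By \eqref{eq:low} and the Cauchy--Schwarz inequality,
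\[
 c_1\le\frac A{\sqrt n}+C_1\liminf_\lambda\E|D^{A'}-D^A|+\frac{c_1}4 .
\]
The lower limit is thus at least $c_1/(2C_1)$. Repeating the argument, we get $A_0<A_1<\cdots$ such that
\[
 \liminf_\lambda\E|D^{A_{i+1}}-D^{A_i}|\ge\frac{c_1}{2C_1},\qquad i\ge0 .
\]
But $\sum_i|D^{A_{i+1}}-D^{A_i}|\le|D|$, so this contradicts the boundedness of $\E|D|$.
\end{proof}

\section{Pairs of lattice points in thin layers}\label{sec:layers}

The difficult case of Theorem~\ref{thm:layers} is that of two layers facing each other. A circle centered in one of them may then run along the other, and we must exclude that $\Theta$ concentrates at integers where $r_2$ is large. We will show that the squared distances are well distributed in arithmetic progressions. This comes from the following bilinear estimate. Its proof is an induction on scales of the kind used for fractal uncertainty principles by Dyatlov and Jin \cite{DJ} and by Backus, Leng, and Tao \cite{BLT}.

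\begin{lemma}\label{lem:bilinear}
There is an absolute constant $0<\kappa\le\frac18$ with the following property. Let $\Gamma_i(s)=(s,\varphi_i(s))$, where $\varphi_1$ and $\varphi_2$ have Lipschitz constant at most $\kappa$. Let $I$ and $J$ be intervals, equipped with normalized Lebesgue measure. Then the operator
\[
 Uf(s')\coloneqq\frac1{|I|}\int_If(s)\,e\big(\Gamma_1(s)\cdot\Gamma_2(s')\big)\dd s
\]
has norm at most $C(|I||J|)^{-1/4}$ from $L^2(I)$ to $L^2(J)$.
\end{lemma}

\begin{proof}
Fix an integer $Q\ge(2\exp(4\pi))^4$ and put $\kappa=1/Q$. Let $A_p$ be the supremum of the norms of all such operators with $|I||J|=Q^p$. The norm of $U$ never exceeds $1$. Passing from $J$ to an interval at most $Q$ times as long costs a factor at most $Q^{1/2}$. It is thus enough to prove that $A_{p+1}\le Q^{-1/4}A_p$ for integers $p\ge0$.

Let $|I||J|=Q^{p+1}$. We divide $I$ into $Q$ intervals $I_k$ of length $b$ with left endpoints $s_0+kb$, and we put $y_k=\Gamma_1(s_0+kb)$. We divide $J$ into $Q^p$ intervals $J'$ of length $1/b$. For $s'$ and $s''$ in the same $J'$, set $v=\Gamma_2(s')-\Gamma_2(s'')$. Expanding $e((\Gamma_1(s)-y_k)\cdot v)$ in a power series, we get
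\begin{equation}\label{eq:taylor}
 Uf(s')=\frac1Q\sum_{\alpha\in\Z_{\ge0}^2}\frac{(2\pi i)^{|\alpha|}}{\alpha!}(bv)^\alpha\sum_{k=0}^{Q-1}e(y_k\cdot v)\,U_kf_{k,\alpha}(s''),
\end{equation}
where $U_k$ is the operator belonging to $I_k$ and $J$, and $f_{k,\alpha}(s)=f(s)\big((\Gamma_1(s)-y_k)/b\big)^\alpha$. Here $|(bv)^\alpha|\le1$, and $|f_{k,\alpha}|\le|f|$ on $I_k$.

The number $(y_k-y_0)\cdot v$ differs from $kb(s'-s'')$ by at most $\kappa^2Q$, and the functions $e(kbs')$ are orthonormal on $J'$. For fixed $s''$ and arbitrary numbers $c_k$, it follows that
\[
 \Big\lVert\sum_kc_ke(y_k\cdot v)\Big\rVert_{L^2(J')}\le(1+2\pi\kappa^2Q^{3/2})\Big(\sum_k|c_k|^2\Big)^{1/2}\le2\Big(\sum_k|c_k|^2\Big)^{1/2}.
\]
We take the quadratic mean of \eqref{eq:taylor} over $s'$, $s''$, and $J'$. Since $\sum_k\norm f_{L^2(I_k)}^2=Q\norm f_{L^2(I)}^2$, the triangle inequality in $\alpha$ gives
\[
 \norm{Uf}_{L^2(J)}\le2\exp(4\pi)Q^{-1/2}A_p\norm f_{L^2(I)}\le Q^{-1/4}A_p\norm f_{L^2(I)}. \qedhere
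\]
\end{proof}

The arithmetic input is a bound of a type that originates with Erd\H{o}s \cite{Erdos}. Far more general versions are due to Wolke \cite{Wolke} and to Chan, Koymans, Pagano, and Sofos \cite{CKPS}. We include the standard argument, arranged as by Shiu \cite{Shiu}, for the case that we need.

\begin{lemma}\label{lem:sieve}
Let $X$ be large and $W>0$. Suppose that the weights $w(n)\ge0$ are supported on $1\le n\le X$ and that
\[
 \Big|\sum_{q\mid n}w(n)-\frac Wq\Big|\le WX^{-1/7},\qquad q\ge1 .
\]
Then $\sum_nr_2(n)w(n)\le CW$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
We may take $W=1$. The function $f=r_2/4$ is multiplicative and bounded by the divisor function. In particular $f(n)\le X^{o(1)}$, so any set of $n$ of total weight $O(X^{-c})$ may be ignored. Put $Y=X^{1/100}$. For $a\le Y$ and $2\le z\le Y$, Selberg's upper bound sieve gives
\begin{equation}\label{eq:selberg}
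 \sum_{b:\ p\mid b\,\Rightarrow\,p>z}w(ab)\le\frac C{a\log z}+Cz^3X^{-1/7}\le\frac C{a\log z}.
\end{equation}

List the prime powers in the factorization of $n$ in increasing order of the primes. Let $a$ be the longest initial product that does not exceed $Y$, write $n=ab$, and let $p$ be the least prime factor of $b$, with $p=\infty$ if $b=1$. If $p>Y^{1/2}$, then $f(b)\le C$. These $n$ contribute $O(1)$, by \eqref{eq:selberg} and the bound $\sum_{a\le Y}f(a)/a\le C\log Y$.

Assume from now on that $p\le Y^{1/2}$. If $a\le Y^{1/2}$, then $n$ is divisible by the least power of $p$ that exceeds $Y^{1/2}$. Such $n$ have total weight at most
\[
 \sum_{p\le Y^{1/2}}\big(\min(Y^{-1/2},p^{-2})+X^{-1/7}\big)\le CY^{-1/4}.
\]
If $a>Y^{1/2}$ and $\log p\le800$, then there are only $(\log Y)^{O(1)}$ possibilities for $a$, and the total weight is again $O(Y^{-1/4})$.

In the remaining case $a>Y^{1/2}$, and $Y^{1/(s+1)}<p\le y\coloneqq Y^{1/s}$ for an integer $s\ge2$ with $\log y>800$. Then $f(b)\le2^{100(s+1)}$, and the prime factors of $a$ are at most $y$. With $\eta=200/\log y\le\frac14$, Rankin's method and Mertens's estimates give
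\[
 \sum_a\frac{f(a)}a\le Y^{-\eta/2}\prod_{p'\le y}\ \sum_{j\ge0}\frac{f(p'^j)}{p'^{j(1-\eta)}}\le C\exp(-100s)\log y .
\]
By \eqref{eq:selberg} with $z=Y^{1/(s+1)}$, the contribution of a given $s$ is at most $C2^{100s}\exp(-100s)$. This is summable in $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
We may assume that the axis is vertical and that $K_i$ is the graph of $\varphi_i$ over $A_i$, with $\varphi_1=\varphi_2$ if $K_1=K_2$. Cover $A_i$ by those intervals of a fine grid that meet it. Their total length tends to $|A_i|$ with the mesh. As $\Pi$ is monotone and additive in each argument, it suffices to treat the layers over two such intervals $I_1$ and $I_2$. We denote these layers again by $\cL_1$ and $\cL_2$, and we let $\cL_2^*$ be the layer over $I_2$ with $2T$ in place of $T$.

If the mesh is small and $\lambda$ is large, then one of the following holds:
\begin{enumerate}
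\item[(a)] $|y_1-z_1|\ge|y-z|/4$ for all $y\in\cL_1$ and $z\in\cL_2$ with $|y-z|\ge1$;
\item[(b)] $|y_2-z_2|\ge\eta\lambda$ for all $y\in\cL_1$ and $z\in\cL_2^*$, with a fixed $\eta>0$.
\end{enumerate}
Indeed, (a) holds when $K_1=K_2$. Otherwise, let $2\eta$ be the distance between $K_1$ and $K_2$, and pick a point of $K_i$ over $I_i$ for $i=1,2$. We are in case (a) if the horizontal distance between these two points is at least half their distance, and in case (b) if it is not.

Consider case (a), and fix $y$ in $\cL_1$ and $m\ne0$. The circle $|z-y|=|m|$ can meet $\cL_2$ only on the two arcs where $|z_1-y_1|\ge|m|/4$. We parametrize each arc by $z_2$. Then $|\mathrm dz_1/\mathrm dz_2|\le4$, so $z_2-\lambda\varphi_2(z_1/\lambda)$ increases at a rate of at least $\frac12$. The circle therefore meets $\cL_2$ in a set of length at most $32T/\lambda$. Only radii $|m|$ in an interval of length $2\lambda|I_2|$ occur, and the sum of $1/|m|$ over $j\le|m|<j+1$ is bounded. Hence
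\[
 \Pi(\cL_1,\cL_2)\le|\cL_1|\cdot\frac{CT}\lambda\,(\lambda|I_2|+1),
\]
as required.

In case (b), put $\sigma=\eta T$ and fix a function $\psi\ge\one_{[-1,1]}$ in $C_c^\infty(\R)$. We claim that
\begin{equation}\label{eq:majorant}
 \Theta(v)\le w(v)\coloneqq\frac1\sigma\iint_{\cL_1\times\cL_2^*}\psi\Big(\frac{|y-z|^2-v}\sigma\Big)\dd y\dd z,\qquad v>0 .
\end{equation}
To see this, fix $y$ and $s$, and let $q(t)=|y-z|^2$ with $z=(\lambda s,\lambda\varphi_2(s)+t/\lambda)$. On $|t|\le2T$ we have $|q'|\ge2\eta$, and $|q'|$ varies by a factor less than $2$ when $\lambda$ is large. If $q(t_0)=v$ with $|t_0|\le T$, then $|q-v|\le\sigma$ on the interval of length $\sigma/|q'(t_0)|$ centered at $t_0$. This interval lies in $[-2T,2T]$, so
\[
 \frac1{|q'(t_0)|}\le\frac1\sigma\int_{-2T}^{2T}\psi\Big(\frac{q(t)-v}\sigma\Big)\dd t .
\]
Integration in $y$ and $s$ gives \eqref{eq:majorant} for almost every $v$, and both sides are continuous.

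For large $\lambda$, the weight $w$ is supported in $[1,\lambda^3]$. By Poisson summation, for every integer $q\ge1$,
\[
 \sum_{q\mid n}w(n)=\frac1q\sum_{j\in\Z}\widehat\psi(\sigma j/q)\,S(j/q),\qquad S(\tau)\coloneqq\iint_{\cL_1\times\cL_2^*}e(\tau|y-z|^2)\dd y\dd z .
\]
The term $j=0$ equals $W/q$, where $W=2\widehat\psi(0)|\cL_1||\cL_2|$. For $\tau\ne0$, we freeze the variable $t$ in both layers. Then $y$ and $-2\tau z$ run over graphs with Lipschitz constant at most $\kappa$, above intervals of lengths $\lambda|I_1|$ and $2|\tau|\lambda|I_2|$. The factors $e(\tau|y|^2)$ and $e(\tau|z|^2)$ have modulus one, so Lemma~\ref{lem:bilinear} gives
\[
 S(\tau)=O\big(|\tau|^{-1/4}\lambda^{-1/2}\big).
\]
Since $\widehat\psi$ decays rapidly, the terms with $j\ne0$ contribute $O(\lambda^{-1/2})$, uniformly in $q$. The implied constants depend on $I_1$, $I_2$, $T$, and $\eta$, but this error is at most $W\lambda^{-3/7}$ for large $\lambda$. Lemma~\ref{lem:sieve} thus applies with $X=\lambda^3$. By \eqref{eq:Theta} and \eqref{eq:majorant},
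\[
 \Pi(\cL_1,\cL_2)\le\frac1\pi\sum_nr_2(n)w(n)\le C|\cL_1||\cL_2|
\]
with an absolute constant $C$.
\end{proof}

\section{The general case}\label{sec:general}

We close by showing why the proof of Theorem~\ref{thm:high} cannot be carried over to the plane. Fix $0<\eta<\frac14$, let $R$ be large, and let $F$ be the union of the discs of radius $\eta/R$ centered at the lattice points of modulus at most $R$. The area of $F$ is comparable to $\eta^2$. Suppose that $0<|m|\le R/2$. With probability at least $c\eta R^{-2}r_2(|m|^2)$, the vector $\rho m$ is within $\eta/R$ of a lattice vector of the same length, and then $|F\cap(F-\rho m)|\ge c|F|$. By the classical estimate $\sum_{n\le X}r_2(n)^2\ge cX\log X$,
\[
 \Pi(F,F)\ge c\eta|F|R^{-2}\sum_{n\le R^2/4}r_2(n)^2\ge c\eta^3\log R .
\]
In the plane, therefore, $\Pi(F,F)$ has no bound in terms of $|F|$ alone. Some geometric hypothesis, such as that of Theorem~\ref{thm:layers}, is needed.

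This example is an obstacle to our method and not a counterexample to Moser's assertion. Theorem~\ref{thm:plane} gives no rate that is uniform in $E$, and we do not know whether $\E|D_E|\to\infty$ as $|E|\to\infty$ over all measurable plane sets. Nor do we know whether the diameter condition in Theorem~\ref{thm:high} can be dropped, or whether that theorem holds for $3\le d\le5$.

\end{document}
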